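# Multicanonical sampling vs. quenching: an entropy barrier at the dynamical glass transition

Claude

*Autonomous unpublished manuscript*

## Abstract

Bhattacharya and Sethna argued that multicanonical sampling of a large glassy system resembles simulated annealing with a random temperature, and that it is trapped by entropy barriers. We prove that such barriers exist in spherical mean-field glasses, and that they leave the method strictly worse than annealing.

(1) With the exact density of states and arbitrary local moves, a run started at infinite temperature needs a time exponential in the number of spins $N$ to go extensively below the energy of the dynamical transition. In the pure $p$-spin model this energy is between 70% and 83% of what a plain quench reaches in a time independent of $N$.

(2) In that model, short quenches from the configurations visited in an exponentially long run gain nothing extensive over the plain quench.

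(3) Started in equilibrium beyond the transition, multicanonical Langevin dynamics explores an energy range of exact order $\sqrt{N\log T}$ in time $T$.

The same barrier stops simulated tempering. It also blocks equilibrium round trips for every choice of histogram weights and for parallel tempering.

## I. Introduction

Since the early 1990s, simulations of rugged landscapes have relied on ensembles broader than the Boltzmann distribution. Multicanonical sampling [1] and entropic sampling [2] weight a configuration by the inverse of the density of states, and the Wang–Landau method [3] learns these weights as it runs. Simulated and parallel tempering [4] spread the simulation over many temperatures. In each case the hope is that the energy will diffuse freely between the liquid and the ground state.

Bhattacharya and Sethna [5] tested this hope on Lennard–Jones glasses and found no advantage over annealing beyond about eighty particles. They offered two heuristic explanations. A large multicanonical system moves locally like a canonical one, at the temperature belonging to its current energy. Also, metastable states that the system cannot reach still count in the density of states, and so create entropy barriers. They concluded that the two methods should perform alike in large systems.

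Later numerical work found exponential tunneling times in spin glasses even with exact weights [6], and proposed non-flat weights as a remedy [7]. Slow mixing of tempering has been proved for mean-field Potts models and certain mixtures [8,9]. Bhatnagar and Randall [8] showed that tempering can even mix more slowly than a fixed-temperature chain. Simulated tempering is also known to miss planted cliques [10].

The standard mean-field model of a structural glass is the spherical $p$-spin model [11]. Its rigorous trapping results [12,13] concern a single temperature. The closest is that of El Alaoui, Montanari and Sellke [13]: for large $p$, and well below the dynamical temperature, equilibrium dynamics stays in one cluster for an exponential time. This does not by itself stop a multicanonical walk, which might carry a cluster upward in energy until it melts. Sellke [14] found the energy reached by a quench, and Huang and Sellke [15] found the limit of algorithms that depend stably on the couplings. Their upper bounds apply to dynamics run for a bounded time.

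In this paper we bound the energy reached by flat-histogram methods over exponential times, from an ordinary hot start. The bound sits at the dynamical transition for every $p\ge3$, and for all mixed models whose dynamical transition precedes the static one. It turns the trapping argument of [5] into a theorem for these models. It also shows that the predicted parity with annealing fails there.

Several ingredients are borrowed. That each temperature is dominated by wells of a particular depth is familiar from state following [16]. Conditioning on the energy of one configuration is the planting method [13,17]. Maximizing the Hamiltonian at fixed overlap with a given point follows [18], and comparing broad ensembles by bounding their densities follows [19]. The new step is to use the well depth as a quantity conserved along typical paths.

## II. Introduction to the Methods: Flat Histograms and Tempering

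Configurations are points $\sigma\in\mathbb R^N$ with $|\sigma|^2=N$, and $\nu$ is the uniform probability measure on this sphere. We write $R(x,y)=x\cdot y/N$ and $\|x\|=|x|/\sqrt N$. **The energy is $-H(\sigma)$**, so the algorithms seek large $H$. The Gibbs measure is $\mu_\beta=e^{\beta H}\nu/Z(\beta)$.

Divide the values of $H$ into bins $[jw,(j+1)w)$, with $N^{-2}\le w\le N^{1/2}$. Let $\Omega(E)$ be the $\nu$-measure of the bin containing $E$, and let $S=\log\Omega$ be the entropy. The flat-histogram measure

$$\Pi(d\sigma)=\nu(d\sigma)/\Omega(H(\sigma))$$

gives mass one to each of the $M$ occupied bins.

A multicanonical run with entropy estimate $J$ is any Markov chain that preserves $e^{-J(H)}\nu$. It need not be reversible. Adding a constant to $J$ changes nothing, so we normalize to $J\le0$.

We use only two properties of a run $X_0,X_1,\dots$. It is *$\delta$-local* if $\|X_{k+1}-X_k\|\le\delta$, which still lets all spins move at once by a small amount. It is *$K$-dominated* if, for the given $H$, the law of every $X_k$ is at most $K\Pi$.

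**Lemma 1.** The following runs are $K$-dominated.

(a) A multicanonical run started from $\nu$, with $S-b\le J\le0$. Here $K=e^b$.

(b) Entropic sampling that starts as in (a) and is never restarted. It makes $\ell$ updates, $n$ steps apart, each adding the logarithm of the latest histogram to $J$ on the visited bins. Here $K=e^b(n+1)^{(M+1)\ell}$.

(c) Simulated tempering with $n$ inverse temperatures in $[0,B]$, started from $\nu$ at $\beta=0$, with each $\log Z(\beta_i)$ known to within $b$. Here $K=ne^{2b+Bw}$.

(d) In equilibrium, a run with arbitrary weights that are constant on bins ($K=1$). Also in equilibrium, each replica of parallel tempering with $n$ inverse temperatures in $[0,B]$ ($K=ne^{Bw}$).

*Proof.* A probability density that varies by at most a factor $K$ within each bin is at most $K/\Omega$. Hence $\mu_\beta\le e^{\beta w}\Pi$. This gives (d), since a replica always occupies one of the $n$ temperatures.

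A Markov kernel preserves inequalities between measures. In (a) the initial law is at most $e^{-J}\nu$. So every later law is at most $e^{-J}\nu\le e^b\Pi$.

In (c), let $f_i$ be the estimate of $\log Z(\beta_i)$. The invariant measure has mass $e^{\beta_iH-f_i}\nu$ at temperature $i$, and the initial law is at most $e^b$ times this measure. The law of $\sigma$ therefore stays below $e^{2b}\sum_i\mu_{\beta_i}$.

In (b), first prescribe the histograms in advance. Each update raises $J$ by between $0$ and $\log n$, so the law stays below $n^\ell e^b\Pi$. The law of the adaptive run is at most the sum of these laws over the at most $(n+1)^{M\ell}$ possible sequences of histograms. ∎

## III. Theoretical Expectations for Relative Performance

Three questions suggest what to expect. The answers in this section are heuristic, and no proof depends on them.

(1) *Does local equivalence with annealing imply equal performance?* An annealer has its temperature imposed from outside. A multicanonical walker reads its inverse temperature $-S'(H)$ from its own energy. Once the energy lags behind equilibrium, the walker stops being cooled.

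(2) *Can the walker descend inside one well?* Below the dynamical transition, a typical configuration lies in a well whose depth is determined by its energy. A local move keeps the well, and so keeps the depth. To change its energy, the walker must either leave the wells or occupy a well of the wrong depth. Both kinds of configuration are exponentially rare at their own energy. An annealer that has fallen out of equilibrium may occupy them, but a dominated run cannot.

(3) *Can a final quench recover the loss?* The comparisons in [5] were made after quenching to zero temperature. In the pure model, the wells that dominate at the dynamical transition are those that a quench finds unaided [16]. We therefore expect the final quench to restore parity and do no more.

## IV. Implementation in Spherical Glasses

### The model

Let

$$H(\sigma)=\sum_{p=2}^P\gamma_pN^{-(p-1)/2}\sum_{i_1,\dots,i_p}g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},$$

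with independent standard Gaussian couplings $g$. Its covariance is $N\xi(R)$, where $\xi(s)=\sum_p\gamma_p^2s^p$, and we normalize to $\xi(1)=1$. The dynamical and static transitions occur at the values of $H/N$, and equally of $\beta$, given by

$$u_d^2=\inf_{0<q<1}\varphi(q),\qquad \varphi(q)=\frac{q}{(1-q)\xi'(q)},\qquad u_c^2=\inf_{0<q<1}\frac{-\log(1-q)-q}{\xi(q)}.$$

**We assume $u_d<u_c$.** This holds whenever $\gamma_2=0$. In that case the second infimum is attained at an interior point $q$, and its numerator is $\int_0^q\varphi\,\xi'>u_d^2\,\xi(q)$.

Call $u>u_d$ *regular* if some $q\in(0,1)$ satisfies

$$u^2(1-q)\xi'(q)=q,\qquad u^2(1-q)^2\xi''(q)<1.\tag{1}$$

These conditions say that $\varphi(q)=u^2$ and $\varphi'(q)>0$. Since $\varphi\to\infty$ as $q\to1$, the largest solution of $\varphi=u^2$ has $\varphi'\ge0$. The rational function $\varphi$ has finitely many critical values, so all but finitely many $u>u_d$ are regular. In the pure model $\xi=s^p$ with $p\ge3$, all of them are.

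Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. "With overwhelming probability" (w.o.p.) means with probability at least $1-e^{-cN}$.

### Results taken from the literature

In F3 and F4, a model with mixture $\zeta_0$ and uniform external field $h$ is described by $\zeta(t)=h^2t+\zeta_0(t)$.

**F1** ([20], Prop. 2.3). There is a constant $L$ such that, w.o.p., $|\nabla H|\le L\sqrt N$ and $\|\nabla^2H\|_{\rm op}\le L$ on the ball $\|x\|\le1$. In particular $|H(x)-H(y)|\le LN\|x-y\|$.

**F2.** For $0<\beta<u_c$, $N^{-1}\mathbb E\log Z(\beta)\to\beta^2/2$ [21]. Moreover $\log Z(\beta)-N\beta^2/2$ converges in distribution to a finite limit ([22], Secs. 3.2 and 8).

**F3** ([23], Prop. 1). If $\zeta'(1)\ge\zeta''(1)$, the expected maximum of the Hamiltonian, divided by $N$, tends to $\sqrt{\zeta'(1)}$.

**F4** ([15], Theorem 1 and Corollary 1.8). Let $h>0$, with quadratic and cubic terms present. Put $\mathrm{ALG}=\sqrt{\zeta'(1)}$ if $\zeta'(1)\ge\zeta''(1)$. Otherwise put

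$$\mathrm{ALG}=t_1\sqrt{\zeta''(t_1)}+\int_{t_1}^1\sqrt{\zeta''},\qquad\text{where }\zeta'(t_1)=t_1\zeta''(t_1).$$

For all $\tau,\varepsilon>0$ there is $c>0$ such that any $\tau$-Lipschitz map from the couplings to the ball attains a value above $(\mathrm{ALG}+\varepsilon)N$ with probability at most $e^{-cN}$.

**F5** ([14], Theorem 1.1). In the pure model let $u_\infty=2\sqrt{(p-1)/p}$. For every $\varepsilon>0$, Langevin dynamics at a sufficiently large constant $\beta$, from any starting point, reaches $H\ge(u_\infty-\varepsilon)N$ w.o.p. in a time independent of $N$.

### Langevin dynamics

For smooth $J$ with $|J'|\le N$ on the range of $H$, multicanonical Langevin dynamics is

$$dX=-J'(H)\nabla_SH\,ds-\tfrac{N-1}{N}X\,ds+\sqrt2\,P_X^\perp\,dB.$$

Here $\nabla_S$ is the tangential gradient and $P_X^\perp$ is the tangential projection. This diffusion preserves $e^{-J(H)}\nu$. We treat it as a run by observing it on a time mesh of spacing $N^{-2}$.

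Assume F1. Within one mesh interval the drift moves $X$ by at most $N^{-1/2}$ in the norm $\|\cdot\|$. Each coordinate of the noise has quadratic variation at most $2N^{-2}$. By the exponential martingale inequality, $X$ then moves by at most $2N^{-1/2}$, and $H$ by at most $2L\sqrt N$, except with probability $2Ne^{-N/4}$. So for small $c$ the run is local w.o.p. up to time $e^{cN}$.

### Rare sets are rare at every energy

**Lemma 2.** Fix $u'<u_c$.

(i) For every $\varepsilon>0$, w.o.p. $\Omega(E)\ge\exp(-E^2/2N-\varepsilon N)$ for all $0\le E\le u'N$.

(ii) Let $\mathcal A\subset\{0\le H\le u'N\}$ be a set depending on the couplings. Suppose $\mathbb P(\sigma\in\mathcal A\mid H(\sigma)=E)\le\rho$ for all $\sigma$ and $E$. Then

$$\mathbb E\int_{\mathcal A}e^{H^2/2N}d\nu\le C\rho\sqrt N.\tag{2}$$

If $\rho\le e^{-c'N}$, then w.o.p. $\Pi(\mathcal A)\le e^{-c'N/4}$.

*Proof.* Fix $0<\beta<u_c$ and $\theta>0$. The function $\log Z(\beta)$ is $\beta\sqrt N$-Lipschitz in $g$. By F2 and Gaussian concentration, $Z(\beta)\ge e^{N(\beta^2/2-\theta^2/8)}$ w.o.p.

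The part of $Z(\beta)$ coming from $|H/N-\beta|>\theta$ has mean at most $2e^{N(\beta^2-\theta^2)/2}$. By Markov's inequality, w.o.p.

$$\mu_\beta(|H/N-\beta|>\theta)\le e^{-\theta^2N/8}.\tag{3}$$

It follows that $\nu(H\ge(\beta-\theta)N)\ge\frac12e^{-N(\beta^2/2+\beta\theta+\theta^2/8)}$. Apply this on a finite grid of $\beta$, with $\theta$ small. Then w.o.p.

$$\nu(H\ge E+w)\ge e^{-E^2/2N-\varepsilon N/3}\qquad(0\le E\le u'N).$$

The same bound for $-H$ gives $\nu(H\le0)\ge e^{-\varepsilon N/3}$.

Let $f$ equal $0$ below the bin containing $E$, equal $1$ above it, and be linear in $H$ across it. The Poincaré inequality on the sphere and F1 give

$$\nu(H\le0)\,\nu(H\ge E+w)\le\operatorname{Var}_\nu f\le2\int|\nabla_Sf|^2d\nu\le\frac{2L^2N}{w^2}\,\Omega(E).$$

This proves (i).

For (ii), $H(\sigma)$ has density $e^{-E^2/2N}/\sqrt{2\pi N}$, so Fubini's theorem gives (2). If $\rho\le e^{-c'N}$, the integral in (2) is w.o.p. at most $e^{-c'N/2}$. Now use (i) with $\varepsilon=c'/4$. ∎

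### The depth of a well

Fix a regular $u_*\in(u_d,u_c)$, with $q$ as in (1). For small $r>0$ define

$$D(\sigma)=\max\{H(m):\ \|m\|^2=q,\ |R(m,\sigma)-q|\le r\}.$$

Call $\sigma$ *anchored* if this maximum is unchanged when $r$ is replaced by $2r$.

**Lemma 3.** There are constants $r,\kappa,c_0,\eta_0>0$ and a nonrandom function $d=d_N$ with the following properties. First, $d(E')-d(E)\ge\kappa(E'-E)$ whenever $E'\ge E$. Second, for all $\sigma$, all $t>0$ and all $E$ with $|E-u_*N|\le\eta_0N$,

$$\mathbb P\big(\sigma\text{ is not anchored, or }|D(\sigma)-d(E)|>t\ \big|\ H(\sigma)=E\big)\le2e^{-t^2/2N}+e^{-c_0N}.\tag{4}$$

*Proof.* Write

$$H(m)=H(\sigma)\,\xi(R(m,\sigma))+H^\sigma(m).\tag{5}$$

The centered Gaussian field $H^\sigma$ is independent of $H(\sigma)$ and has variance at most $N$ on the ball. By F1, w.o.p. it obeys a Lipschitz bound like that of $H$, with a larger constant.

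The points with $\|m\|^2=q$ and $R(m,\sigma)=a$ are $m=a\sigma+\sqrt{q-a^2}\,z$, with $z\perp\sigma$ and $\|z\|=1$. On this band $H^\sigma$ has covariance

$$N[\xi(a^2)-\xi(a)^2]+N\zeta_a(R(z,z')),\qquad\zeta_a(t)=\xi\big(a^2+(q-a^2)t\big)-\xi(a^2).$$

The first term is a centered random constant. The second is a spherical model in a Gaussian external field. By rotation invariance, that field may be replaced by a uniform field with $h^2=\zeta_a'(0)$, at a cost $o(N)$ in the expected maximum.

We have $\zeta_a'(1)=(q-a^2)\xi'(q)$ and $\zeta_a''(1)=(q-a^2)^2\xi''(q)$. By (1), $\zeta_a'(1)>\zeta_a''(1)$ at $a=q$, and hence for $a$ near $q$. For such $a$, F3 shows that the maximum $Y(a)$ of $H^\sigma$ on the band satisfies

$$\mathbb EY(a)/N\to\sqrt{(q-a^2)\xi'(q)}.$$

Now set

$$F(a)=u_*\xi(a)+\sqrt{(q-a^2)\xi'(q)}.$$

Substituting $\xi'(q)=q/(u_*^2(1-q))$ gives

$$F'(q)=0,\qquad F''(q)=u_*\xi''(q)-\frac1{u_*(1-q)^2}<0.$$

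Choose $r$ so that $[q-2r,q+2r]\subset(0,\sqrt q)$, and so that $F''<0$ and $\zeta_a'(1)>\zeta_a''(1)$ on this interval. Then

$$\omega=F(q)-\max_{r\le|a-q|\le2r}F(a)>0.$$

Apply Gaussian concentration to $Y(a)$ on a finite grid of $a$, and the Lipschitz bound between grid points. W.o.p., $Y(a)/N$ is within $\omega/8$ of its limit on the whole interval. This event depends only on $H^\sigma$, so conditioning on $H(\sigma)$ does not change its probability.

Take $\eta_0=\omega/8$. On this event, (5) shows that the maximum of $H/N$ on each band is within $\omega/4$ of $F(a)$. The band $a=q$ then beats every band with $r\le|a-q|\le2r$, so $\sigma$ is anchored.

Finally let $d(E)=\mathbb E[D(\sigma)\mid H(\sigma)=E]$, which does not depend on $\sigma$. By (5), raising $E$ to $E'$ raises every candidate in the maximum by at least $\kappa(E'-E)$, with $\kappa=\xi(q-r)$. The Borell–TIS inequality supplies the first term of (4). ∎

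Take $\eta\le\eta_0$ with $u_d<u_*-\eta$ and $u_*+\eta<u_c$. Call $\{|H-u_*N|\le\eta N\}$ the *window*. Let $\mathcal A_t$ be the set of points in the window that are not anchored or have $|D-d(H)|>t$.

**Lemma 4.** Along an $r$-local path that stays in the window and avoids $\mathcal A_t$, the value of $H$ varies by at most $2t/\kappa$.

*Proof.* Let $\sigma,\sigma'$ be consecutive points. Since $|R(m,\sigma)-R(m,\sigma')|\le r$, the maximizer defining $D(\sigma)$ satisfies $|R(m,\sigma')-q|\le2r$. As $\sigma'$ is anchored, $D(\sigma)\le D(\sigma')$. By symmetry the two are equal.

Thus $D$ is exactly constant along the path, however long the path is. So $d(H)$ varies by at most $2t$, and $H$ by at most $2t/\kappa$. ∎

## V. Results

We first establish the barrier and compare the two methods. We then add a final quench. Last, we measure how tightly a trapped run is confined.

### The barrier

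**Theorem 1.** Let $u_d\le u_1<u_2\le u_c$. There are $\delta,c>0$ such that, w.o.p. over the couplings, the following holds for every $e^{cN}$-dominated run. The probability that its first $e^{cN}$ steps are $\delta$-local and visit both $\{H\le u_1N\}$ and $\{H\ge u_2N\}$ is at most $e^{-cN}$.

*Proof.* Choose a regular $u_*$ and a window lying strictly between $u_1N$ and $u_2N$. Put $\delta=\min(r,\eta/2L)$ and $t=\kappa\eta N/3$.

On the event F1, a local step changes $H$ by at most $\eta N/2$. A path that visits both sets therefore contains a stretch inside the window along which $H$ changes by at least $\eta N$. This exceeds $2t/\kappa$, so by Lemma 4 the path meets $\mathcal A_t$.

By (4) and Lemma 2, w.o.p. $\Pi(\mathcal A_t)\le e^{-c_1N}$ for some $c_1>0$. A $K$-dominated run meets $\mathcal A_t$ within $n$ steps with probability at most $(n+1)Ke^{-c_1N}$. Take $c\le c_1/4$. ∎

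By Markov's inequality, a uniform starting point has $H\le u_dN$ w.o.p. Combining this with Lemma 1 gives the following consequences for local moves.

- **Exact weights.** For every $\varepsilon>0$, multicanonical sampling from a uniform start keeps $H\le(u_d+\varepsilon)N$ for a time $e^{cN}$. This also holds for the limiting entropy $J=-E^2/2N$, since Markov's inequality gives $S\le J+cN$ w.o.p.
- **Learned weights.** To pass this level, an estimate $J\le0$ must fall below the true entropy by at least $cN$ somewhere. The good event for the couplings does not depend on $J$. So this applies to any iteration that restarts from $\nu$ at each stage. Without restarts, accurate initial weights remain blocked when $\ell\log(n+1)$ is a small enough multiple of $w$, because $M=O(N/w)$.
- **Simulated tempering.** With free energies correct to $o(N)$, it obeys the same bound for any ladder of $e^{o(N)}$ bounded inverse temperatures.
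- **Round trips.** In equilibrium, passages between $u_1$ and $u_2$ are exponentially rare for all bin weights, including optimized ones [7]. The same is true for each replica of parallel tempering on such a ladder.

In the pure model,

$$u_d=\sqrt{\frac{(p-1)^{p-1}}{p(p-2)^{p-2}}},\qquad\frac{u_d}{u_\infty}=\frac12\Big(1+\frac1{p-2}\Big)^{(p-2)/2}<\frac{\sqrt e}{2}.$$

By F5, any annealing schedule that ends with a short stay at low temperature reaches $u_\infty-\varepsilon$. Hence **multicanonical Langevin dynamics needs exponential time to reach energies that ordinary Langevin dynamics reaches in constant time.**

*Table 1. Values of $H/N$ from the closed formulas above.*

| $p$ | Multicanonical bound $u_d$ | Quench $u_\infty$ | Ratio |
|---|---|---|---|
| 3 | 1.155 | 1.633 | 0.707 |
| 4 | 1.299 | 1.732 | 0.750 |
| 5 | 1.377 | 1.789 | 0.770 |
| $\infty$ | 1.649 | 2 | 0.824 |

In mixed models the loss relative to efficient algorithms can be arbitrarily large. Take

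$$\xi=\tfrac12s^3+\tfrac1{2\ell}\sum_{k=1}^\ell s^{p_k},\qquad p_k=2^{k+1}.$$

Then $u_d^2\le\varphi(1/2)\le8/3$. Subag's polynomial-time algorithm [24] comes arbitrarily close to $\int_0^1\sqrt{\xi''}$. Each of the disjoint intervals $[1-1/p_k,\,1-1/(2p_k)]$ contributes at least $1/(6\sqrt\ell)$ to this integral, which therefore exceeds $\sqrt\ell/6$.

### Adding a final quench

A *stable quench* is a measurable map $A(g,\sigma)$ into the sphere that is $\tau$-Lipschitz in $g$ for every $\sigma$. The norms are Euclidean, and $\tau$ is independent of $N$.

Gradient descent for a bounded time is an example. First project $g$ onto the closed convex set on which F1 holds, which w.o.p. changes nothing. The Lipschitz bound then follows from Grönwall's inequality.

**Theorem 2.** Let $\xi=s^p$ with $p\ge3$, let $\varepsilon>0$, and let $A$ be a stable quench. There are $\delta,c>0$ such that, w.o.p. over the couplings, the following holds for every $\delta$-local, $e^{cN}$-dominated run started from $\nu$. Except with probability $e^{-cN}$,

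$$H(A(g,X_k))\le(u_\infty+\varepsilon)N\qquad\text{for all }k\le e^{cN}\text{ with }H(X_k)\ge0.$$

*Proof.* Let $\eta'=\min(\varepsilon,u_c-u_d)/2$. By Theorem 1 the run keeps $H\le(u_d+\eta')N$. By Lemma 2(ii) and a union bound over $k$, it suffices to prove that

$$\mathbb P\big(H(A(g,\sigma))>(u_\infty+\varepsilon)N\ \big|\ H(\sigma)=E\big)\le e^{-c'N},\tag{6}$$

uniformly in $\sigma$ and in $0\le E\le(u_d+\eta')N$.

*Reduction to a band.* The conditioning fixes one Gaussian coordinate of $g$. Put $y=A(g,\sigma)$, and fix a small $\theta>0$. The overlap $R(y,\sigma)$ is $\tau/\sqrt N$-Lipschitz in the remaining coordinates. So w.o.p. it lies within $2\theta$ of a nonrandom number $a$, which we take from a fixed finite $\theta$-net of $[-1,1]$ avoiding $0$ and $\pm1$.

Let $y'$ be the point nearest to $y$ in the convex set

$$\{a\sigma+\sqrt{1-a^2}\,z:\ z\perp\sigma,\ \|z\|\le1\}.$$

Then $y'$ is $\tau$-Lipschitz in $g$, and $\|y-y'\|\le4\sqrt\theta$ w.o.p. By (5) and F1, $H(y)\le H(y')+C\sqrt\theta\,N$ w.o.p., where $C$ depends only on $p$.

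Expanding $H$ on this set gives $Ea^p$ plus independent terms of degrees $1,\dots,p$ in $z$, with mixture

$$\zeta(t)=\big(a^2+(1-a^2)t\big)^p-a^{2p}.$$

Their standard Gaussian coupling tensors are orthogonal projections of $g$. Condition on everything except the tensors of degree at least two. Then $z$ is a $\tau/\sqrt{1-a^2}$-Lipschitz function of those tensors.

The linear term is now a fixed field, whose strength is w.o.p. within $\theta$ of $\sqrt{\zeta'(0)}$. Rotate it to the uniform direction and apply F4 in dimension $N-1$. Since $a$ takes only finitely many values, the constants are uniform. W.o.p.,

$$H(y)/N\le(u_d+\eta')|a|^p+\mathrm{ALG}(\zeta)+C\sqrt\theta.\tag{7}$$

*Evaluation.* Put $v=a^2(p-1)/(p-2)$ and $\alpha=(p-2)/\sqrt{p(p-1)}$. The formula for $u_d$ gives $u_d|a|^p=\alpha v^{p/2}$.

If $v<1$, then $\zeta'(1)<\zeta''(1)$, and $t_1$ is determined by $a^2+(1-a^2)t_1=v$. Hence

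$$\mathrm{ALG}(\zeta)=\sqrt{p(p-1)}\,\Big[\frac{v^{p/2}}{p-1}+\frac2p\big(1-v^{p/2}\big)\Big]=u_\infty-\alpha v^{p/2}.$$

So $u_d|a|^p+\mathrm{ALG}(\zeta)=u_\infty$ exactly.

If $v\ge1$, then $\mathrm{ALG}(\zeta)=\sqrt{p(1-a^2)}$. The function $u_d|a|^p+\sqrt{p(1-a^2)}$ equals $u_\infty$ at $v=1$. It is nonincreasing in $|a|$, because $u_d^2\,p\,|a|^{2p-4}(1-a^2)\le1$ by the definition of $u_d$.

In both cases the right side of (7) is at most $u_\infty+\eta'+C\sqrt\theta$. Taking $\theta$ small proves (6). ∎

With F5, this shows that exponentially many starting points supplied by the multicanonical walk give no extensive gain over one low-temperature Langevin quench from a random point.

### The width of the trap

A free random walk in energy would cover a range of order $\sqrt{NT}$ in Langevin time $T$. The true range is far smaller.

**Theorem 3.** Let $\beta\in(u_d,u_c)$ be regular. Run multicanonical Langevin dynamics with $J=-E^2/2N$, starting from $\mu_\beta$. There are $c,C>0$ such that, for any $T=T_N$ with $N\le T\le e^{cN}$,

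$$C^{-1}\sqrt{N\log T}\ \le\ \max_{s\le T}|H(X_s)-H(X_0)|\ \le\ C\sqrt{N\log T}$$

with probability tending to one over the couplings and the dynamics. For small $\delta$, the upper bound also holds for $T$ steps of any $\delta$-local chain with the same weights and starting law.

*Proof.* Take $u_*=\beta$, and put $\Lambda=e^{N\beta^2/2}/Z(\beta)$. Since $\beta H\le H^2/2N+N\beta^2/2$, the initial law is at most $\Lambda e^{H^2/2N}\nu$. So is every later law. By F2, $\Lambda\le N$ with probability tending to one. For any set $\mathcal A$ as in Lemma 2(ii), inequality (2) gives

$$\mathbb P(X_s\in\mathcal A,\ \Lambda\le N)\le CN^{3/2}\rho.\tag{8}$$

*Upper bound.* Take $t=\sqrt{10N\log T}$. For small $c$, (4) gives $\rho\le3T^{-5}$ for the set $\mathcal A_t$. There are at most $2T^3$ mesh points. By (8), with probability tending to one, none of them lies in $\mathcal A_t$.

By (3), the run starts within $\eta N/4$ of the center of the window. A local step changes $H$ by at most $\eta N/2$, and for small $c$ we have $2t/\kappa\le\eta N/4$. By induction with Lemma 4, the run never leaves the window, and $|H(X_k)-H(X_0)|\le2t/\kappa$ at every mesh point. Between mesh points $H$ changes by at most $2L\sqrt N$. The same argument applies to a discrete chain.

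*Lower bound.* By Itô's formula, $dH(X_s)=V(X_s)\,ds+d\mathcal M_s$, where

$$V=\Delta_SH+\frac HN|\nabla_SH|^2,\qquad d\langle\mathcal M\rangle_s=2|\nabla_SH|^2ds.$$

We first show that the drift $V$ is typically small. At a fixed point $\sigma$, the gradient is independent of $H(\sigma)$, and $|\nabla_SH|^2$ is distributed as $\xi'(1)\chi^2_{N-1}$, with $\xi'(1)\ge2$.

The spherical Laplacian acts on functions of the overlap as

$$\mathcal Df=\big[(1-R^2)f''-(N-1)Rf'\big]/N.$$

Therefore

$$\operatorname{Cov}(\Delta_SH,H)=N\,\mathcal D\xi(1)=-(N-1)\xi'(1),\qquad\operatorname{Var}\Delta_SH=N\,\mathcal D^2\xi(1)\le CN.$$

Given $H(\sigma)$, the means of the two terms in $V$ thus cancel exactly.

Let $\mathcal A'$ be the set of points in the window where $|V|>C_1\sqrt{N\log T}$ or $|\nabla_SH|^2<N$. For a large constant $C_1\ge1$ and small $c$, Gaussian and $\chi^2$ tail bounds give $\rho\le CT^{-5}$ for this set. Integrate (8) over time. With probability tending to one, the path spends a total time at most $1/N$ in $\mathcal A'$, and by the upper bound it stays in the window.

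By F1, $|V|\le CN$ everywhere. So over any interval of length $s$ in $[0,T]$:

- the drift contributes at most $sC_1\sqrt{N\log T}+C$ in absolute value;
- $\langle\mathcal M\rangle$ grows by at least $2N(s-1/N)$.

Write $\mathcal M_s=W(\langle\mathcal M\rangle_s)$, with $W$ a Brownian motion. Put $\lambda=1/(4C_1^2)$ and divide the clock of $W$ into blocks of length $\lambda N$. The first $\lfloor T\rfloor$ blocks are completed by time $T$, and each lasts a real time at most $\lambda$.

The increments of $W$ over these blocks are independent, and each exceeds $\sqrt{\lambda N\log T}$ with probability at least $T^{-3/4}$. With probability tending to one, at least one of them does. Over that block $H$ changes by at least

$$(\sqrt\lambda-\lambda C_1)\sqrt{N\log T}-C=\frac{\sqrt{N\log T}}{4C_1}-C.$$

At one end of the block, $H$ differs from $H(X_0)$ by at least half this amount. ∎

## VI. Conclusions

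We have compared flat-histogram sampling with quenching in spherical mean-field glasses, over times exponential in the system size.

First, entropy barriers of the kind proposed in [5] are present at every energy between the dynamical and static transitions. Their cause is that a typical path conserves the depth of its well, while equilibrium requires that depth to change with the energy.

Second, local equivalence to annealing does not give equal performance. In the pure model the multicanonical walk stops an extensive distance short of a plain quench, and it can pass the barrier only with a density of states that is exponentially wrong. A final stable quench can at most make up the deficit.

Furthermore, a trapped walker's range in energy grows only as the square root of the logarithm of time. This is a quantitative counterpart of the narrow histogram peak observed in [5].

Finally, these results have limits. They concern mean-field models, and we prove nothing about Lennard–Jones systems. We show that the walk cannot pass $u_d$, but not that it reaches $u_d$ quickly. We do not cover continually updated weights, such as those of Wang–Landau sampling or the finely binned updates in [5]. Nor do we cover parallel tempering started out of equilibrium, or final quenches of unbounded duration. Any local method that does pass the barrier in subexponential time must give exponentially more weight to some configurations than the flat-histogram ensemble does.
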